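\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Fbar}{\overline{\mathbb{F}}_p}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\vV}{\mathcal{V}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}

\theoremstyle{definition}\newtheorem{defn}{Definition}[subsection]
\theoremstyle{remark}\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\title{The Existence of Tame Nonabelian Level Structures is NP-Hard}
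\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite 2-generated group. If a prime $p$ does not divide $|G|$, then every elliptic curve over $\Fbar$ admits a $G$-structure. We study the primes which divide $|G|$. For every fixed $p$, we show that it is NP-hard to decide whether some elliptic curve over $\Fbar$ admits a tamely ramified $G$-structure. The proof attaches to each graph a group which has such a structure exactly when the graph can be colored with a given number of colors. When $p$ is allowed to vary, we prove the same hardness for tame three point covers of $\PP^1$. As an application, it is NP-hard to decide whether $G$ is the quotient of $\Gamma(2)$ by a subgroup of level prime to $p$ whose modular functions have bounded denominators at a prime above $p$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

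\subsection{Background and motivation}
Let $E$ be an elliptic curve over an algebraically closed field, with origin $O$, and let $E^\circ := E-O$. For a finite group $G$, a \emph{$G$-structure} on $E$ is an isomorphism class of connected $G$-Galois covers of $E^\circ$. In \cite{Che18}, Chen constructed the moduli stack $\mM(G)$ of elliptic curves with $G$-structures over $\ZZ[1/|G|]$, and showed that every modular curve, congruence or not, is a quotient of a component of some $\mM(G)_\CC$. He deduced that the modular forms on such a curve have bounded denominators at all primes not dividing $|G|$ (\cite{Che18}, Theorem 5.4.1).

The remaining primes carry much of the arithmetic. By the theorem of Calegari, Dimitrov and Tang \cite{CDT25}, a genuinely noncongruence form has unbounded denominators at one of them. Chen's recent work on the components of $\mM(\SL_2(\FF_p))$ rests on deciding which covers have good reduction at $p$ \cite{Che26}. Since the covers with good reduction are the lifts of tame covers, the first question at such a prime is:
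\[
\emph{Which groups $G$ admit a tame $G$-structure in characteristic $p$?}
\]

This is a case of the old problem of describing the finite quotients of the tame fundamental group of a curve. Two neighboring problems have simple answers. By Grothendieck \cite{SGA1}, a group of order prime to $p$ occurs if and only if it is 2-generated. If wild ramification is permitted, then Abhyankar's conjecture, proved by Raynaud \cite{Ray94} and Harbater \cite{Har94}, says that $G$ occurs if and only if its largest prime-to-$p$ quotient is 2-generated. For tame covers there are sufficient conditions, which come from degeneration \cite{Ste96,Sai97,HS99} or from Hurwitz spaces \cite{BBCL22}. There are also necessary conditions, which come from $p$-ranks and generalized Hasse--Witt invariants \cite{Kat79,Nak83,Bou01,Tam03,Bor04}.

We show that the gap between these conditions cannot be closed by any criterion which can be checked in polynomial time, unless $\mathrm{P}=\mathrm{NP}$.

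\subsection{Overview}
In all decision problems below, a finite group is given by a list of permutations which generate it.

\subsubsection{Tame $G$-structures}
Our main result holds for every prime, including 2 and 3.

\begin{thm*}[\ref{thm_main}, \ref{cor_main}]
Fix a prime $p$ and an odd prime $\ell\ne p$. Given a finite graph $X$, one can construct in polynomial time a 2-generated permutation group $G_X$ such that the following are equivalent.
\begin{itemize}
\item[1.] $X$ is $\ell$-colorable.
\item[2.] Some elliptic curve over $\Fbar$ admits a tame $G_X$-structure.
\item[3.] All but finitely many elliptic curves over $\Fbar$ admit a tame $G_X$-structure.
\end{itemize}
In particular, the existence of a tame $G$-structure in characteristic $p$ is NP-hard to decide.
\end{thm*}

Since $G_X$ is 2-generated, it occurs for every $X$ both in characteristic 0 and with wild ramification. The difficulty thus comes entirely from tameness. The theorem also has a consequence which does not involve complexity: the obstruction to tameness need not be visible on any bounded number of representations at a time (Corollary \ref{cor_local}).

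The idea is as follows. A $G_X$-cover of $E$ has an intermediate cover $C$, together with a cyclic cover $C_e\rightarrow C$ of degree $\ell$ for each edge $e$. Inertia at a point of $C$ above $O$ assigns an element of $\FF_\ell$ to each vertex, and $C_e$ ramifies at this point exactly when the ends of $e$ receive different elements. We make the normal $p$-subgroup of $G_X$ so large that the Prym variety of $C_e/C$ has room for it only if $C_e$ ramifies at every point above $O$. This forces a coloring. In the other direction, a coloring gives a cusp of $\mM(G_X)$ at which the cover can be built in characteristic $p$.

\subsubsection{Application to the arithmetic of noncongruence modular forms}
The curve $\PP^1-\{0,1,\infty\}$ has no degenerations, so it needs a different construction. In \S\ref{section_three} we use characters for which the Hasse--Witt matrix is invertible whatever the position of the branch points. As this curve is $\hH/\Gamma(2)$, the result can be stated in terms of $q$-expansions.

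\begin{thm*}[\ref{thm_three}, \ref{thm_UBD}]
Given a directed graph $X$, one can construct in polynomial time an odd prime $p$ and a 2-generated permutation group $G$ such that, for any prime $\mathfrak{p}$ of $\Qbar$ above $p$, the following are equivalent.
\begin{itemize}
\item[1.] $X$ has a directed Hamiltonian cycle.
\item[2.] $G$ is the Galois group of a tame cover of $\PP^1_{\Fbar}$ branched only above $0,1,\infty$.
\item[3.] There is a normal subgroup $\Gamma\lhd\Gamma(2)$ containing $-I$, with quotient $G$ and cusp widths prime to $p$, such that every element of $M_0(\Gamma,\Qbar)$ has bounded denominators at $\mathfrak{p}$.
\end{itemize}
In particular, it is NP-hard to decide either 2 or 3 for a given pair $(G,p)$.
\end{thm*}

The geometric tools we use are not new. They are the smoothing of tame admissible covers, and the relation between embedding problems with $p$-group kernel and Hasse--Witt invariants, both taken from the papers cited above. What is new is the construction of groups for which the resulting necessary and sufficient conditions coincide, and encode an NP-complete problem. Hardness results of a different kind, where the finite group is fixed and the space varies, are due to Kuperberg and Samperton \cite{KS18}.

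Our results are negative ones, and fall short of describing the tame fundamental group. We also do not treat three point covers with $p$ fixed, or the denominators of a single prescribed $\Gamma$.

\section{Setup}\label{section_setup}
Throughout, $k:=\Fbar$, and $F_2$ is the free group on $x,y$. Elliptic curves are counted up to isomorphism. The tame fundamental group of a smooth curve $U/k$ is denoted $\pi_1^t(U)$, so that a \emph{tame $G$-structure} on $E$ is a surjection $\pi_1^t(E^\circ)\twoheadrightarrow G$ up to conjugation. For a smooth proper curve $C/k$ we write $g(C)$ for its genus and $\sigma(C):=\dim_{\FF_p}H^1_{\text{\'et}}(C,\FF_p)$ for its $p$-rank.

\subsection{Lifting surjections}
The following lemma is standard, and goes back to Gasch\"utz \cite{Gas59}.

\begin{lemma}\label{lemma_lift}
Let $\varphi:\Pi\twoheadrightarrow H$ be a surjection from a discrete or profinite group to a finite group. Let $V_i$ be pairwise nonisomorphic simple $H$-modules over a finite prime field, with $H^1(H,V_i)=0$, and let $A=\bigoplus_iV_i^{m_i}$. Lifts $\Pi\rightarrow A\rtimes H$ of $\varphi$ correspond to families of cocycles $\delta_{i,1},\ldots,\delta_{i,m_i}\in Z^1(\Pi,V_i)$. A lift is surjective if and only if, for each $i$, the classes of these cocycles in $H^1(\Pi,V_i)$ are linearly independent over $\End_H(V_i)$.
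\end{lemma}
\begin{proof}
The image of $\ker\varphi$ under the lift is a submodule of the semisimple module $A$. It is proper if and only if some nonzero $H$-homomorphism $A\rightarrow V_i$ kills it. This means that a nontrivial $\End_H(V_i)$-linear combination of the $\delta_{i,s}$ vanishes on $\ker\varphi$. A cocycle vanishes on $\ker\varphi$ if and only if it is inflated from $H$, and by hypothesis such cocycles are exactly the coboundaries.
\end{proof}

A cocycle on $F_2$ may take arbitrary values at $x$ and $y$. Hence $\dim H^1(F_2,V)=\dim V$ when $V$ has no nonzero invariants.

We will use one module repeatedly. Let $\Omega$ be a set of size $d\ge3$, let $\ell$ be an odd prime not dividing $d$, and put
\[
W:=\Big\{z\in\FF_\ell^\Omega : \sum_{\omega\in\Omega}z(\omega)=0\Big\}.
\]
Then $\FF_\ell^\Omega=\FF_\ell\oplus W$, and $W$ is an absolutely simple $S_d$-module. By Shapiro's lemma $H^1(S_d,\FF_\ell^\Omega)=\mathrm{Hom}(S_{d-1},\FF_\ell)=0$, so Lemma \ref{lemma_lift} applies to both summands.

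\subsection{Specialization and degeneration}
We use the following form of Grothendieck's specialization theorem.

\begin{thm}[\cite{SGA1}, Expos\'e XIII, \S2]\label{thm_spec}
Let $U:=\PP^1-\{0,1,\infty\}$.
\begin{itemize}
\item[(1)] Let $R$ be a strictly Henselian discrete valuation ring of characteristic 0 with residue field $k$. Restriction is an equivalence from finite \'etale covers of $U_R$ to tame covers of $U_k$, and connected covers of $U_R$ have geometrically connected fibers.
\item[(2)] There is a surjection $\widehat{F_2}\rightarrow\pi_1^t(U_k)$ which is an isomorphism on maximal prime-to-$p$ quotients. It sends $x,y,(xy)^{-1}$ to generators of inertia at $0,1,\infty$ which are canonical with respect to one compatible system of roots of unity in $k$.
\end{itemize}
\end{thm}

We fix this surjection and this system of roots of unity. The next lemma is an instance of a construction of Stevenson \cite{Ste96} and Sa\"idi \cite{Sai97}.

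\begin{lemma}\label{lemma_cusp}
Suppose $G$ is generated by $a,b$, and that $L:=\langle a,bab^{-1}\rangle$ has order prime to $p$. Then all but finitely many elliptic curves over $k$ admit a tame $G$-structure.
\end{lemma}
\begin{proof}
By Theorem \ref{thm_spec}(2) there is a connected $L$-cover of $\PP^1_k$, branched only above $0,1,\infty$, with points $P$ above $0$ and $P'$ above $\infty$ whose canonical inertia generators are $a$ and $ba^{-1}b^{-1}$. Induce it to a $G$-cover. The canonical generator at $b^{-1}P'$ is then $a^{-1}$. Glue $hP$ to $hb^{-1}P'$ for all $h\in G$, and glue $0$ to $\infty$. We obtain a tame admissible $G$-cover of the nodal cubic, marked at $1$. It is connected because $L$ and $b$ generate $G$.

A tame admissible $G$-cover of a stable marked curve over $k$ extends to any smoothing of that curve over $k\ps{q}$, after a finite base change, and this holds whether or not $p$ divides $|G|$ (\cite{Sai97,HS99,Wew99}). We apply this to the Tate curve. The special fiber of the cover is reduced and connected, so the generic fiber is geometrically connected. Thus an elliptic curve whose $j$-invariant is transcendental over $k$ has a tame $G$-structure. Spreading out, we get a family of elliptic curves with connected tame $G$-covers over a $k$-variety which dominates the $j$-line. The image of this variety contains all but finitely many points.
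\end{proof}

\section{Tame $G$-structures and colorings}\label{section_color}
In this section $p$ is any prime, and $\ell\ne p$ is a fixed odd prime. Let $X$ be a finite simple graph with vertex set $\vV$ and edge set $\eE$. We order the two ends of each edge arbitrarily. For $w\in\FF_\ell^\vV$ and an edge $e=(u,v)$, write $w_e:=w_u-w_v$. An \emph{$\ell$-coloring} is a vector $w$ such that $w_e\ne0$ for all $e\in\eE$.

\subsection{The definition of $G_X$}
Put $t:=2\ell+2$. Let $n$, and then $m$, be the least positive integers satisfying
\begin{equation}\label{eq_parameters}
n\ge|\vV|,\quad n\equiv1\bmod\ell,\qquad\quad m\ge nt,\quad m\equiv-1\bmod\ell.
\end{equation}
Let $d:=2m$ and $\Omega:=\ZZ/d\ZZ$. Note that $\ell\nmid d$. Let $M\cong W^{\vV}$ be the group of functions $z:\Omega\rightarrow\FF_\ell^\vV$ with sum zero, and let
\[
H:=M\rtimes S_d.
\]
For an edge $e$, let $\Omega_e$ be the set $\Omega\times\FF_\ell$ with the transitive action
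\begin{equation}\label{eq_action}
(z,\rho)\cdot(\omega,i):=\big(\rho\omega,\;i+z(\rho\omega)_e\big).
\end{equation}
This action commutes with translation in $i$. Let $A_e$ be the space of functions $\Omega_e\rightarrow\FF_p$ which sum to zero on every fiber of $\Omega_e\rightarrow\Omega$. Since $p\ne\ell$,
\begin{equation}\label{eq_split}
\FF_p^{\Omega_e}=\FF_p^\Omega\oplus A_e.
\end{equation}

\begin{defn}
We set $G_X:=\Big(\bigoplus_{e\in\eE}A_e^{\,m}\Big)\rtimes H$.
\end{defn}

The group $H$ acts faithfully on $\vV\times\Omega\times\FF_\ell$, and $A_e\rtimes H$ acts on $\Omega_e\times\FF_p$, faithfully on $A_e$. So $G_X$ is a permutation group of degree $d\ell(|\vV|+pm|\eE|)$. Generators of $S_d$ together with bases of $M$ and of the copies of the $A_e$ generate it, and can be listed in polynomial time.

Let $\zeta\in k$ be a primitive $\ell$th root of unity. Then
\[
A_e\otimes k=\bigoplus_{j\in\FF_\ell^\times}V_{e,j},
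\]
where $V_{e,j}$ has a basis indexed by $\Omega$, which $S_d$ permutes, and $z\in M$ multiplies the basis vector $\omega$ by $\zeta^{jz(\omega)_e}$.

\begin{lemma}\label{lemma_modules}
The $V_{e,j}$ are simple, nontrivial and pairwise nonisomorphic, and $H^1(H,V_{e,j})=0$.
\end{lemma}
\begin{proof}
The coordinate functions on $W$ are nonzero and pairwise nonproportional, and so are the forms $w\mapsto w_e$. Hence the characters $z\mapsto\zeta^{jz(\omega)_e}$ of $M$ are nontrivial, and are distinct for distinct triples $(e,j,\omega)$. As $S_d$ is transitive on $\Omega$, this proves the first assertions. The last holds because $M$ is a normal subgroup of order prime to $p$ with no nonzero invariants.
\end{proof}

It follows that $\bigoplus_eA_e$ is a sum of pairwise nonisomorphic simple $\FF_p[H]$-modules with vanishing $H^1$. If $V$ is a simple summand of $A_e$ and $F_V:=\End_H(V)$, then $V\otimes_{F_V}k$ is one of the $V_{e,j}$, and
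\begin{equation}\label{eq_fields}
\sum_{V\subset A_e}[F_V:\FF_p]=\ell-1.
\end{equation}

\subsection{From tame structures to colorings}

\begin{prop}\label{prop_necessary}
If some elliptic curve $E/k$ admits a tame $G_X$-structure, then $X$ is $\ell$-colorable.
\end{prop}
\begin{proof}
Let $\Pi:=\pi_1^t(E^\circ)$, and let $\varphi:\Pi\twoheadrightarrow H$ be induced by the $G_X$-structure. Let $C$ and $C_e$ be the smooth proper connected covers of $E$ attached to the $\Pi$-sets $\Omega$ and $\Omega_e$. Then $C_e\rightarrow C$ is cyclic of degree $\ell$.

A tame cover with group $\FF_p$ is unramified. Thus Shapiro's lemma and (\ref{eq_split}) give $\dim_{\FF_p}H^1(\Pi,A_e)=\sigma(C_e)-\sigma(C)$. This is the $p$-rank of the Prym variety of $C_e/C$, so it is at most $g(C_e)-g(C)$. On the other hand, $\varphi$ has a surjective lift to $G_X$. By Lemma \ref{lemma_lift}, $\dim_{F_V}H^1(\Pi,V)\ge m$ for every simple summand $V$ of $A_e$. Using (\ref{eq_fields}), we get
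\begin{equation}\label{eq_prank}
(\ell-1)m\le g(C_e)-g(C).
\end{equation}

Let $c$ be the number of points of $C$ above $O$, and let $c_e\le c$ be the number of them above which $C_e$ ramifies. By Riemann--Hurwitz, $2g(C)-2=d-c$, and
\[
g(C_e)-g(C)=\frac{\ell-1}{2}\big(2g(C)-2+c_e\big)=(\ell-1)\Big(m-\frac{c-c_e}{2}\Big).
\]
Comparing with (\ref{eq_prank}), we find that $c_e=c$ for every $e$.

Let $\gamma\in\Pi$ generate an inertia group at $O$. Choose $\omega\in\Omega$, let $r$ be the length of its orbit under $\gamma$, and write $\varphi(\gamma^r)=(z,\rho)$. Put $w:=z(\omega)$. By (\ref{eq_action}), $\gamma^r$ acts on $\{\omega\}\times\FF_\ell\subset\Omega_e$ as translation by $w_e$. Since $C_e$ ramifies above the point of $C$ given by this orbit, $w_e\ne0$. As $w$ does not depend on $e$, it is a coloring.
\end{proof}

\subsection{From colorings to tame structures}
We now look for a generating pair to which Lemma \ref{lemma_cusp} applies. We construct it first in $S_d$, then in $H$, and finally in $G_X$. Define subsets of $\Omega$ by
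\[
B_0:=\{1\}\cup\{4,6,\ldots,2\ell\},\qquad B_i:=B_0+it\quad(0\le i<n),\qquad B:=\bigcup_iB_i,
\]
and let $S$ be the set of even residues not in $B$. The $B_i$ are disjoint sets of size $\ell$, and $B\cap(B+1)=\emptyset$. By (\ref{eq_parameters}),
\begin{equation}\label{eq_S}
|S|=m-n(\ell-1)\equiv0\bmod\ell.
\end{equation}
Let $\alpha\in S_d$ be a product of $\ell$-cycles, one on each $B_i$, and let $\beta$ be the cycle $\omega\mapsto\omega+1$.

\begin{lemma}\label{lemma_perms}
The permutations $\alpha,\beta$ generate $S_d$. The group $\langle\alpha,\beta\alpha\beta^{-1}\rangle$ is an $\ell$-group, and each of its orbits meets $S\cup(S+1)$.
\end{lemma}
\begin{proof}
A block system for $\langle\alpha,\beta\rangle$ consists of the cosets of a subgroup of $\ZZ/d\ZZ$. Suppose this subgroup is nonzero. The support of $\alpha$ lies in $\{1,\ldots,nt-2\}$, so $\alpha$ fixes $m$ consecutive residues. These meet every block, so $\alpha$ preserves every block, and $B_0$ lies in a single one. Since $1,4,6\in B_0$, the subgroup is all of $\ZZ/d\ZZ$. Thus $\langle\alpha,\beta\rangle$ is primitive.

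The supports of $\alpha$ and of its conjugate by $\beta^{nt-3}$ meet in the single point $nt-2$, so their commutator is a 3-cycle. By Jordan's theorem $\langle\alpha,\beta\rangle$ contains $A_d$. It equals $S_d$ because $\beta$ is odd.

The elements $\alpha$ and $\beta\alpha\beta^{-1}$ have order $\ell$ and disjoint supports $B$ and $B+1$. So they generate an $\ell$-group, whose orbits are the $B_i$, the $B_i+1$, and the remaining single points. Now $it+1\in B_i\cap(S+1)$ and $it+2\in(B_i+1)\cap S$. A point outside $B\cup(B+1)$ lies in $S$ if it is even, and in $S+1$ if it is odd.
\end{proof}

For $w\in\FF_\ell^\vV$, let $z_w$ be the function equal to $w$ on $S$ and to $0$ elsewhere. By (\ref{eq_S}), $z_w\in M$. Put $a_w:=(z_w,\alpha)\in H$.

\begin{lemma}\label{lemma_H}
For every $w\in\FF_\ell^\vV$ there is an element $b\in H$ above $\beta$ such that $H=\langle a_w,b\rangle$. Moreover, $G_X$ is 2-generated.
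\end{lemma}
\begin{proof}
Let $F_2$ act on $W$ through $x\mapsto\alpha$, $y\mapsto\beta$. Let $T\subset H^1(F_2,W)$ be the space of classes of cocycles vanishing at $x$. Such a cocycle is determined by its value at $y$, which is arbitrary, and the coboundaries among them come from $W^\alpha$. Hence
\[
\dim T=\dim W-\dim W^\alpha=n(\ell-1)\ge|\vV|.
\]
A pair $(a_w,b)$ gives one class in $H^1(F_2,W)$ for each vertex. As $b$ varies, these classes range independently over certain cosets of $T$. A coset of $T$ has at least $\ell^{|\vV|}$ elements, so it does not lie in the span of fewer than $|\vV|$ vectors. We may therefore choose the classes one at a time to be linearly independent, and then $H=\langle a_w,b\rangle$ by Lemma \ref{lemma_lift}.

In particular there is a surjection $F_2\twoheadrightarrow H$. For each simple summand $V$ of an $A_e$ we have $\dim_{F_V}H^1(F_2,V)=d\ge m$. By Lemma \ref{lemma_lift}, the surjection has a surjective lift to $G_X$.
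\end{proof}

\begin{prop}\label{prop_sufficient}
If $X$ is $\ell$-colorable, then $G_X$ has a generating pair $a,\tilde b$ such that $\langle a,\tilde ba\tilde b^{-1}\rangle$ is an $\ell$-group.
\end{prop}
\begin{proof}
Let $w$ be a coloring, let $a:=a_w$, choose $b$ as in Lemma \ref{lemma_H}, and put $a':=bab^{-1}$. Since $M$ is an $\ell$-group, so is $L:=\langle a,a'\rangle$, by Lemma \ref{lemma_perms}. We claim that every simple summand $V$ of every $A_e$ satisfies
\begin{equation}\label{eq_fixed}
\dim_{F_V}V^a=m,\qquad V^a\cap V^{a'}=0.
\end{equation}
It is enough to check this for the $V_{e,j}$. The element $a$ multiplies the basis vectors indexed by $S$ by $\zeta^{jw_e}\ne1$. It permutes those indexed by each $B_i$ cyclically, and it fixes the other $d-n\ell-|S|=m-n$. So its fixed space has dimension $n+(m-n)=m$.

A vector fixed by $a$ has zero coordinates on $S$. Since $b$ acts by a monomial matrix with underlying permutation $\beta$, a vector fixed by $a'$ has zero coordinates on $S+1$. The support of a vector fixed by $L$ is a union of orbits of $\langle\alpha,\beta\alpha\beta^{-1}\rangle$, so it is empty by Lemma \ref{lemma_perms}. This proves (\ref{eq_fixed}).

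Let $F_2$ act through $x\mapsto a$, $y\mapsto b$. For $u\in V^{a'}$, let $\delta_u$ be the cocycle with $\delta_u(x)=0$ and $\delta_u(y)=u$. Suppose $\delta_u$ is the coboundary of $v$. Then $v\in V^a$, so $bv\in V^{a'}$, and therefore $v=bv-u\in V^{a'}$. By (\ref{eq_fixed}), $v=0$ and $u=0$. Thus $u\mapsto[\delta_u]$ embeds the $m$-dimensional $F_V$-space $V^{a'}$ into $H^1(F_2,V)$.

Choose an $F_V$-basis of $V^{a'}$ for each $V$. Together these bases form an element $\tilde u\in\bigoplus_eA_e^m$, which commutes with $a'$. Put $\tilde b:=\tilde ub$. By Lemma \ref{lemma_lift}, $a$ and $\tilde b$ generate $G_X$. Finally $\tilde ba\tilde b^{-1}=a'$, so $\langle a,\tilde ba\tilde b^{-1}\rangle=L$.
\end{proof}

\subsection{The main equivalence}

\begin{thm}\label{thm_main}
The group $G_X$ is 2-generated, and the following are equivalent.
\begin{itemize}
\item[(1)] $X$ is $\ell$-colorable.
\item[(2)] Some elliptic curve over $\Fbar$ admits a tame $G_X$-structure.
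\item[(3)] All but finitely many elliptic curves over $\Fbar$ admit a tame $G_X$-structure.
\end{itemize}
\end{thm}
\begin{proof}
The first assertion is in Lemma \ref{lemma_H}. Proposition \ref{prop_sufficient} and Lemma \ref{lemma_cusp} show that (1) implies (3), and (3) clearly implies (2). By Proposition \ref{prop_necessary}, (2) implies (1).
\end{proof}

For each fixed $\ell\ge3$, $\ell$-colorability is NP-complete \cite{GJ79}. Taking $\ell=3$, or $\ell=5$ when $p=3$, we obtain:

\begin{cor}\label{cor_main}
For every prime $p$, it is NP-hard to decide, given a 2-generated permutation group $G$, whether some elliptic curve over $\Fbar$ admits a tame $G$-structure.
\end{cor}

For $\eE'\subset\eE$, write $G_{X,\eE'}$ for the quotient of $G_X$ by $\bigoplus_{e\notin\eE'}A_e^m$.

\begin{cor}\label{cor_local}
For every $s\ge1$ there is a graph $X$ with the following properties. No elliptic curve over $\Fbar$ admits a tame $G_X$-structure, but all but finitely many admit a tame $G_{X,\eE'}$-structure for every $\eE'$ with $|\eE'|\le s$.
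\end{cor}
\begin{proof}
By Erd\H{o}s \cite{Erd59} there is a graph $X$ of girth greater than $s$ which is not $\ell$-colorable. The group $H$ and the integer $m$ depend only on $\vV$, so $G_{X,\eE'}$ is the group attached to the graph $(\vV,\eE')$. If $|\eE'|\le s$, this graph is a forest, and hence is $\ell$-colorable. Now apply Theorem \ref{thm_main}.
\end{proof}

\section{Three point covers}\label{section_three}
In this section $\Pi:=\pi_1^t(\PP^1_k-\{0,1,\infty\})$.

\subsection{Characters of maximal $p$-rank}
Let $\ell$ be a prime dividing $p-1$. Let $C^\circ$ be the complement of $c\ge3$ points in a smooth proper connected curve $C/k$, and let $\gamma_1,\ldots,\gamma_c$ be canonical generators of inertia at these points. For a surjection $\psi:\pi_1^t(C^\circ)\rightarrow\FF_\ell$, let $b_j\in\{1,\ldots,\ell\}$ represent $\psi(\gamma_j)$. Then $\sum_jb_j$ is a positive multiple of $\ell$. The following is a known computation of generalized Hasse--Witt invariants (cf.\ \cite{Bou01,Tam03}), and we include the proof.

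\begin{lemma}\label{lemma_HW}
There is a primitive $\ell$th root of unity $\zeta\in\FF_p$, independent of $C^\circ$ and $\psi$, such that
\[
\dim_{\FF_p}H^1\big(\pi_1^t(C^\circ),\FF_p(\zeta^\psi)\big)\;\le\;g(C)-1+c-\frac1\ell\sum_jb_j.
\]
Equality holds if $g(C)=0$ and $\sum_jb_j=\ell$.
\end{lemma}
\begin{proof}
Let $D\rightarrow C$ be the cyclic cover defined by $\psi$. By Kummer theory it is given by $\eta^\ell=h$, where $h$ has order $b_j$ modulo $\ell$ at the $j$th point, and order $0$ modulo $\ell$ elsewhere. The Galois group acts on $\eta$ through $\zeta_0^\psi$, where $\zeta_0$ is the $\ell$th root of unity in our compatible system.

As $\ell\ne p$, the cohomology group in question is an eigenspace of $H^1_{\text{\'et}}(D,\FF_p)$. We choose $\zeta\in\{\zeta_0,\zeta_0^{-1}\}$ so that it is the eigenspace for the character of $\eta^{-1}$. By Artin--Schreier theory, its dimension is the stable rank of Frobenius on $H^1(C,\mathcal{L})$, where $\mathcal{L}$ is the eigensheaf of $\oO_D$ for this character. We have $\deg\mathcal{L}=-\sum_j(\ell-b_j)/\ell$, and $H^0(C,\mathcal{L})=0$ since $D$ is connected. By Riemann--Roch, $h^1(C,\mathcal{L})$ is the right side of the inequality.

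Suppose $g(C)=0$ and $\sum_jb_j=\ell$. We must show that Frobenius is bijective on $H^1(C,\mathcal{L})$. By duality, this means that the Cartier operator is injective on $H^0(D,\Omega^1_D)_\eta$, where the subscript denotes the eigenspace for the character of $\eta$. The kernel is $H^0(D,\mathcal{B})_\eta$, where $\mathcal{B}=F_*\oO_D/\oO_D$ is the sheaf of locally exact forms. Since $p\equiv1\bmod\ell$, Frobenius preserves eigenspaces, and there is an exact sequence
\[
H^0(D,\oO_D)_\eta\longrightarrow H^0(D,\mathcal{B})_\eta\longrightarrow H^1(D,\oO_D)_\eta.
\]
Every $b_j$ is less than $\ell$, so the eigensheaf of $\oO_D$ for the character of $\eta$ has degree $-\sum_jb_j/\ell=-1$. It is therefore $\oO_{\PP^1}(-1)$, and both outer terms vanish.
\end{proof}

\subsection{Hamiltonian cycles}
Let $X$ be a directed graph without loops on $\{1,\ldots,n\}$, where $n\ge3$. Let $\Lambda:=\{\xi\in\ZZ^n:\sum_a\xi_a=0\}$, and identify an arc $(a,b)$ with $\epsilon_a-\epsilon_b\in\Lambda$, where the $\epsilon_a$ are the standard basis vectors. Let $\fF$ be the set of the following linear forms on $\Lambda$:
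\[
0,\qquad\xi_a,\qquad\xi_a+\xi_b\ \ (a\ne b),\qquad\xi_a-\xi_b\ \ (a\ne b,\ (a,b)\text{ not an arc}).
\]

\begin{lemma}\label{lemma_arcs}
A nonzero $\xi\in\Lambda$ satisfies $f(\xi)\le1$ for all $f\in\fF$ if and only if it is an arc of $X$. A list of $n$ arcs which sum to zero and span $\Lambda\otimes\mathbb{Q}$ is a directed Hamiltonian cycle.
\end{lemma}
\begin{proof}
The inequalities $\xi_a\le1$ and $\xi_a+\xi_b\le1$ say that $\xi$ has just one positive entry, equal to 1. So they say that $\xi=\epsilon_a-\epsilon_b$ for some $a\ne b$. The remaining inequalities exclude exactly the pairs which are not arcs.

Arcs which span $\Lambda\otimes\mathbb{Q}$ form a connected graph on all $n$ vertices. If they sum to zero, then every vertex has equal indegree and outdegree, both positive. If there are $n$ arcs, then all these degrees are 1.
\end{proof}

Choose a prime $\ell$ with $2n^2<\ell<4n^2$, and let $p$ be the least prime congruent to $1$ modulo $\ell$. By Linnik's theorem \cite{Lin44}, $p\le\ell^{O(1)}$. Put
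\[
d:=\ell-n-2,\qquad\Omega:=\{1,\ldots,d\},\qquad Q:=\FF_\ell\oplus\Lambda/\ell\Lambda.
\]
Let $M$ be the group of functions $\Omega\rightarrow Q$ whose second components sum to zero. As an $S_d$-module, $M\cong\FF_\ell\oplus W^n$. Let $H:=M\rtimes S_d$. Since $p>\ell>d$, its order is prime to $p$.

For $f\in\fF$, define $\psi_f:Q\twoheadrightarrow\FF_\ell$ by $\psi_f(\nu,\xi):=\nu-f(\xi)$. Take $\zeta$ from Lemma \ref{lemma_HW}. Let $V_f:=\FF_p^\Omega$, where $S_d$ permutes the basis and $z\in M$ multiplies the basis vector $\omega$ by $\zeta^{\psi_f(z(\omega))}$. The forms in $\fF$ remain distinct modulo $\ell$. So, as in Lemma \ref{lemma_modules}, the $V_f$ are absolutely simple, nontrivial and pairwise nonisomorphic, and $H^1(H,V_f)=0$. We define
\[
G:=\Big(\bigoplus_{f\in\fF}V_f^{\,d}\Big)\rtimes H.
\]
A different choice of $\zeta$ amounts to multiplying $M$ by a scalar, and gives an isomorphic group. The group $H$ acts faithfully on $n$ copies of $\Omega\times\FF_\ell$, and $V_f\rtimes H$ acts on $\Omega\times\FF_p$, faithfully on $V_f$. Hence $p$, and $G$ as a permutation group, can be computed in polynomial time. Since $n\le d-1=\dim H^1(F_2,W)$ and $d=\dim H^1(F_2,V_f)$, two applications of Lemma \ref{lemma_lift} show that $G$ is 2-generated.

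\begin{thm}\label{thm_three}
The group $G$ is a quotient of $\Pi$ if and only if $X$ has a directed Hamiltonian cycle.
\end{thm}
\begin{proof}
Let $\varphi:\Pi\twoheadrightarrow H$ be any surjection. The action on $\Omega$ defines a connected cover $C\rightarrow\PP^1$ of degree $d$. Let $c$ be the number of its points above $0,1,\infty$, so that $2g(C)-2+c=d$. The action on $\Omega\times Q$ defines a connected $Q$-cover of $C$. Let $(\nu_j,\xi^{(j)})\in Q$ be the image of the canonical inertia generator at the $j$th point, which we call its \emph{weight}. Explicitly, the point is a cycle of the permutation underlying $\varphi(x)$, $\varphi(y)$ or $\varphi(xy)^{-1}$, and its weight is the sum over this cycle of the $M$-component of that element. The weights sum to zero, and they generate $Q$ if $g(C)=0$.

Let $b_j(f)\in\{1,\ldots,\ell\}$ represent $\nu_j-f(\xi^{(j)})$. By Shapiro's lemma and Lemma \ref{lemma_HW},
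\[
\dim H^1(\Pi,V_f)\le d-g(C)+1-\frac1\ell\sum_jb_j(f),
\]
and this dimension is at least $d$ if and only if $g(C)=0$ and $\sum_jb_j(f)=\ell$. By Lemma \ref{lemma_lift}, $\varphi$ has a surjective lift to $G$ if and only if
\begin{equation}\label{eq_criterion}
c=d+2,\qquad\text{and}\qquad\sum_{j=1}^c\big(b_j(f)-1\big)=n\quad\text{for all }f\in\fF.
\end{equation}

Suppose first that (\ref{eq_criterion}) holds for some $\varphi$. Put $s_j:=b_j(0)-1\ge0$, so that $\sum_js_j=n$. Each $b_j(f)$ lies in $[1,n+1]$. Hence $f(\xi^{(j)})$ is congruent modulo $\ell$ to the integer $b_j(0)-b_j(f)$, which lies in $[-n,s_j]$. Applying this to the coordinate forms, we lift $\xi^{(j)}$ to an integer vector with entries in $[-n,n]$. Its entries sum to a multiple of $\ell$ of absolute value at most $n^2$, so it lies in $\Lambda$. For this lift $|f(\xi^{(j)})|\le2n$. As $\ell>3n$, the congruences are equalities, and
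\[
f(\xi^{(j)})\le s_j\qquad\text{for all }f\in\fF.
\]
A nonzero vector of $\Lambda$ has a positive entry, so $\xi^{(j)}\ne0$ forces $s_j\ge1$. Thus at most $n$ of the $\xi^{(j)}$ are nonzero. Their sum is divisible by $\ell$ and has entries of absolute value at most $n^2$, so it is zero. Since $g(C)=0$, they span $\Lambda/\ell\Lambda$, and hence $\Lambda\otimes\mathbb{Q}$, which has dimension $n-1$. Therefore exactly $n$ of them are nonzero, and each of these has $s_j=1$. By Lemma \ref{lemma_arcs}, they form a Hamiltonian cycle.

Conversely, let $\xi^{(1)},\ldots,\xi^{(n)}$ be the arcs of a Hamiltonian cycle. Define $z_0,z_1\in M$ by
\begin{gather*}
z_0(1)=0,\qquad z_0(2+j)=(2,\xi^{(j)})\ \ (1\le j\le n),\qquad z_0(\omega)=(1,0)\text{ otherwise},\\
z_1(1)=(2,0),\qquad z_1(2)=(-1,0),\qquad z_1(\omega)=0\text{ otherwise}.
\end{gather*}
Let $\tau:=(1\,2)$ and $\rho:=(1\,2\cdots d)$, and set $\varphi(x):=(z_0,\tau)$ and $\varphi(y):=(z_1,\rho)$. As $H$ has order prime to $p$, this defines a homomorphism on $\Pi$.

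We check that $\varphi$ is surjective using Lemma \ref{lemma_lift}. It maps onto $S_d$, and its cocycle with values in $\FF_\ell$ is nonzero, because the values of $z_1$ sum to $(1,0)$. Let $\mu\in\FF_\ell$ be the average of the first components of $z_0$. A linear combination of the $n$ cocycles with values in $W$ is given by a scalar $r$ and a linear form $\theta$ on $\Lambda/\ell\Lambda$. If it is a coboundary, then its value at $x$ vanishes at the fixed points of $\tau$. Since $d>n+2$, this gives
\[
r(1-\mu)=0,\qquad r(2-\mu)+\theta(\xi^{(j)})=0\quad(1\le j\le n).
\]
So $r+\theta(\xi^{(j)})=0$ for all $j$. Summing over $j$ gives $r=0$, and then $\theta=0$. Hence $\varphi$ is surjective.

The permutations $\tau,\rho,\tau\rho$ have $d-1$, $1$ and $2$ cycles, so $c=d+2$. Above $0$, there are $n$ points with weights $(2,\xi^{(j)})$, and the others have weight $(1,0)$. The point above $1$ has weight $(1,0)$. The fixed point $1$ of $\tau\rho$ has weight $-z_0(1)-z_1(2)=(1,0)$. Since the weights sum to zero and $c+n=\ell$, the last point also has weight $(1,0)$. By Lemma \ref{lemma_arcs}, $b_j(f)=2-f(\xi^{(j)})$ at the first $n$ of these points, and $b_j(f)=1$ at the others. As the arcs sum to zero, (\ref{eq_criterion}) holds.
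\end{proof}

\section{Applications to the arithmetic of noncongruence modular forms}\label{section_UBD}

\subsection{Bounded denominators at a prime dividing $|G|$}
We follow the notation of \cite{Che18}, \S5. Thus $q=e^{2\pi i\tau}$, and $M_0(\Gamma,\Qbar)$ is the ring of modular functions for $\Gamma$ which are holomorphic on $\hH$ and have algebraic Fourier coefficients. Such a function has \emph{bounded denominators at $\mathfrak{p}$} if the $\mathfrak{p}$-adic valuations of its Fourier coefficients at $i\infty$ are bounded below. The Legendre function
\[
\lambda=16q^{1/2}-128q+\cdots\;\in\;q^{1/2}\,\ZZ[\tfrac12]\ps{q^{1/2}}^\times
\]
identifies $\hH/\Gamma(2)$ with $U:=\PP^1-\{0,1,\infty\}$.

The first half of the next proof is the argument of \cite{Che18}, Theorem 5.4.1, and the second is the usual application of purity.

\begin{prop}\label{prop_denominators}
Let $G$ be a finite group, $p$ an odd prime, and $\mathfrak{p}$ a prime of $\Qbar$ above $p$. The following are equivalent.
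\begin{itemize}
\item[(1)] $G$ is a quotient of $\pi_1^t(U_k)$.
\item[(2)] There is a normal subgroup $\Gamma\lhd\Gamma(2)$ containing $-I$, with quotient $G$ and cusp widths prime to $p$, such that every element of $M_0(\Gamma,\Qbar)$ has bounded denominators at $\mathfrak{p}$.
\end{itemize}
\end{prop}
\begin{proof}
Assume (1), and let $R\subset\Qbar$ be the strict Henselization of $\ZZ_{(p)}$ determined by $\mathfrak{p}$. By Theorem \ref{thm_spec}(1), the tame cover lifts to a finite \'etale $G$-cover $Y\rightarrow U_R$ with connected complex fiber $\hH/\Gamma$. The ramification indices of the lift are prime to $p$, and the cusp widths of $\Gamma$ are twice these indices. Pull $Y$ back to $R\ls{q^{1/2}}$ using the expansion of $\lambda$. By Abhyankar's lemma (\cite{Che18}, Corollary 5.4.3), the pullback splits over $R\ls{q^{1/2e}}$ for some $e$. So all $q$-expansions of elements of $\oO(Y)$ have coefficients in $R$. Since $M_0(\Gamma,\Qbar)=\oO(Y)\otimes_R\Qbar$, we get (2).

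Assume (2), and let $2e$ be the width of $i\infty$. Choose a number field $K$ containing $16^{1/e}$ over which the $G$-cover $\hH/\Gamma\rightarrow U$ is defined, and large enough that the functions on this model have Fourier coefficients in $K$. Let $R$ be the strict Henselization of the ring of integers of $K$ at $\mathfrak{p}$, with uniformizer $\varpi$. Let $Y$ be the normalization of $U_R$ in the cover. As $p\nmid2e$, we have $R\ps{q^{1/2e}}=R\ps{s}$ with $s^e=\lambda$. By hypothesis, $q$-expansion embeds the function field of $Y$ in the fraction field of $R\ps{s}$.

The $\varpi$-adic valuation of $R\ps{s}$ thus gives a generic point of the special fiber of $Y$ at which $\varpi$ is a uniformizer. Its residue field is a finite extension of $k(\lambda)$ inside $k\ls{s}$. This extension is separable, because $k\ls{s}/k(s)$ and $k(s)/k(\lambda)$ are. So $Y\rightarrow U_R$ is unramified at this point. Since the cover is Galois, it is unramified at all generic points of the special fiber. By purity of the branch locus it is \'etale, and Theorem \ref{thm_spec}(1) gives (1).
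\end{proof}

\begin{thm}\label{thm_UBD}
Given a 2-generated permutation group $G$ and an odd prime $p$, it is NP-hard to decide whether the equivalent conditions of Proposition \ref{prop_denominators} hold. This remains true if $p$ is written in unary.
\end{thm}
\begin{proof}
The existence of a directed Hamiltonian cycle is NP-complete \cite{GJ79}. Apply Theorem \ref{thm_three}, noting that the prime used there is bounded by a polynomial in $n$.
\end{proof}

\begin{remark}
The groups of \S\ref{section_three} have $A_d$ as a composition factor, with $d\ge14$. Hence all the subgroups $\Gamma$ which arise from them are noncongruence, and by \cite{CDT25} they have modular functions with unbounded denominators. Theorem \ref{thm_UBD} says that it is hard to tell whether, for a given Galois group and level prime to $p$, these denominators can avoid a given prime $\mathfrak{p}$.
\end{remark}

\end{document}
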